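\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The fundamental theorem in unimodular metric Lie groups]{A short proof of the fundamental theorem for surfaces in unimodular metric Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castro, Manzano and Santiago that recovers a surface in a $3$-dimensional Riemannian or Lorentzian unimodular metric Lie group of diagonalizable type from the tangent projections of the left-invariant frame. The skew-symmetric part of their compatibility equations is already the Frobenius condition for the graph of the immersion, so no connection forms, curvature equations, spinors or coordinates are needed. It follows that the compatibility equations can be replaced by three scalar equations that do not involve the shape operator. We also obtain a short proof of their theorem on immersions with prescribed left-invariant Gauss map.
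\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A fundamental theorem in surface theory says which objects on an abstract surface $\Sigma$ come from an isometric immersion into a given $3$-manifold. The model is Bonnet's theorem in $\mathbb{R}^3$, whose proof has two stages: the Gauss and Codazzi equations are integrated to an adapted frame, and the frame is integrated to the immersion. Daniel~\cite{Daniel07,Daniel09} carried this scheme over to the spaces $\mathbb{E}(\kappa,\tau)$. For Lie groups with left-invariant metrics, there are results by Piccione--Tausk~\cite{PT}, using $G$-structures, by Lira--Melo~\cite{LM} in the nilpotent case, using moving frames, and by Bayard--Roth--Zavala Jim\'enez~\cite{BRZ}, using spinors.

Castro--Manzano--Santiago~\cite[Thm.~3.7]{CMS} showed that much less has to be assumed when the ambient space $G$ is a $3$-dimensional unimodular metric Lie group of diagonalizable type. It suffices to prescribe the tangent projections $T_1,T_2,T_3$ of the left-invariant frame, subject to the equations for their covariant derivatives. Their proof turns the data into a change-of-frame matrix, checks a differential equation relating that matrix to the connection forms, and then verifies an integrability condition in a coordinate model of $G$.

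Our purpose is to prove this theorem directly. The $1$-forms dual to the $T_\alpha$ are, up to sign, the components of the differential of the immersion we are looking for. Their exterior derivatives are the skew-symmetric parts of the $\nabla T_\alpha$, from which a self-adjoint shape operator drops out. What remains is exactly the condition for these forms to be integrable. Existence and uniqueness thus come down to the two-line computation~\eqref{eqn:key}, which is the same for all groups and signatures.

The integration device is classical: it is Cartan's criterion for a $\g$-valued $1$-form to be the differential of a map into $G$, see~\cite{Griffiths} or~\cite[Ch.~3]{Sharpe}. The closest earlier use of it is in~\cite[Thm.~1, Prop.~3.1 and \S4]{BRZ}, for Riemannian metrics. There one assumes equations for the derivatives of both the tangent and the normal components of the frame, and solves a spinorial equation whose integrability conditions are those of Gauss, Codazzi and Ricci. The spinor yields a $\g$-valued form, and skew-symmetrizing its derivative gives Cartan's condition. Our observation is that this last step needs none of the preceding ones, and that the tangent equations are enough for it. Cartan's condition also appears midway through the proof of~\cite[Prop.~3.5]{CMS}, as a consequence of the change-of-frame equation.

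Section~\ref{sec:groups} fixes the notation and includes a proof of Cartan's criterion, so that the only substantial result we quote is the Frobenius theorem. Section~\ref{sec:fundamental} contains the main result, Theorem~\ref{thm:fundamental}, which includes all the assertions of~\cite[Thm.~3.7]{CMS}. The proof also reduces the twelve scalar compatibility equations to three, see Corollary~\ref{coro:div}.

Section~\ref{sec:angles} is an application and plays no role in the main proof. It deals with the prescription of the left-invariant Gauss map, studied for conformal immersions in the Riemannian case by Meeks--Mira--P\'erez--Ros~\cite[Thm.~3.7]{MMPR} and G\'alvez--Mira~\cite[Thm.~3.1]{GM}, and for isometric immersions in~\cite[Thm.~3.9]{CMS}. The proof of the latter rests on several long computations, which we replace by an identity for $2\times2$ matrices and Cartan's criterion.

\section{Unimodular metric Lie groups}\label{sec:groups}

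All objects are smooth, and simply connected surfaces are connected. Sums run over $\alpha\in\{1,2,3\}$, and $(\alpha,\beta,\gamma)$ always denotes a cyclic permutation of $(1,2,3)$.

Let $G$ be a $3$-dimensional Lie group with a left-invariant semi-Riemannian metric. Following~\cite{CMS}, we call $G$ \emph{unimodular of diagonalizable type} if its Lie algebra $\g$ has an orthonormal basis $\{E_1,E_2,E_3\}$, which we declare positive, with
\[\langle E_\alpha,E_\alpha\rangle=\epsilon_\alpha\in\{-1,1\},\qquad [E_\beta,E_\gamma]=c_\alpha E_\alpha,\qquad c_\alpha\in\mathbb{R}.\]
We assume this throughout. Every Riemannian unimodular group is of this type~\cite{Milnor}. The tangent spaces of $G$ are identified with $\g$ by left-translations.

\subsection{The Levi-Civita connection}
The cross product is given by $\langle u\times v,w\rangle=\det(u,v,w)$, so that $E_\beta\times E_\gamma=\epsilon_\alpha E_\alpha$. Define constants $\mu_1,\mu_2,\mu_3$ and a linear map $D:\g\to\g$ by
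\begin{equation}\label{eqn:mu}
\mu_\beta+\mu_\gamma=\epsilon_\alpha c_\alpha,\qquad DE_\alpha=\mu_\alpha E_\alpha.
\end{equation}
The Levi-Civita connection is $\overline\nabla_uv=Du\times v$ for $u,v\in\g$. Indeed, this connection is metric because $v\mapsto Du\times v$ is skew-adjoint, and torsion-free by~\eqref{eqn:mu}.

\subsection{Maps with prescribed differential}
We use the Frobenius theorem in its global form~\cite[Thms.~1.60 and~1.64]{Warner}: a distribution is involutive if and only if it has an integral manifold through each point, and in that case the maximal connected integral manifolds (the leaves) partition the space, every connected integral manifold being an open subset of a leaf.

\begin{lemma}[Cartan]\label{lem:cartan}
Let $\eta=\sum\eta^\alpha E_\alpha$ be a $\g$-valued $1$-form on a simply connected surface $\Sigma$. There is a map $\phi:\Sigma\to G$ with $\df\phi=\eta$ if and only if
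\begin{equation}\label{eqn:MC}
\df\eta^\alpha+c_\alpha\,\eta^\beta\wedge\eta^\gamma=0,\qquad\alpha\in\{1,2,3\},
\end{equation}
and then $\phi$ is unique up to left-translations.
\end{lemma}

\begin{proof}
Lift each vector field $X$ on $\Sigma$ to $\widehat X=X+\sum\eta^\alpha(X)E_\alpha$ on $\Sigma\times G$. The lifts span a plane field invariant under left-translations of $G$, and $\df\phi=\eta$ means that the graph of $\phi$ is an integral surface. Since
\[[\widehat X,\widehat Y]-\widehat{[X,Y]}=\sum(\df\eta^\alpha+c_\alpha\,\eta^\beta\wedge\eta^\gamma)(X,Y)\,E_\alpha,\]
the plane field is involutive if and only if~\eqref{eqn:MC} holds. This is the case if $\phi$ exists, because the translates of its graph fill $\Sigma\times G$.

Conversely, assume~\eqref{eqn:MC}. The leaves are locally graphs, so each point of $\Sigma$ has a connected open neighborhood $U$ with a solution $f:U\to G$. The graphs of the translates $gf$, $g\in G$, partition $U\times G$, and each is open in a leaf. Hence every leaf is a covering space of $\Sigma$, and so it is a graph over $\Sigma$. The solutions are therefore exactly the leaves, which are translates of one another.
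\end{proof}

\section{The fundamental theorem}\label{sec:fundamental}

Let $\Sigma$ be an oriented semi-Riemannian surface with Levi-Civita connection $\nabla$ and local positive orthonormal frames $\{e_1,e_2\}$ of signs $\epsilon_1,\epsilon_2$. As the signs are arbitrary, this covers both spacelike and timelike surfaces. Put $\delta=\epsilon_1\epsilon_2$ and define $Je_1=\epsilon_2e_2$ and $Je_2=-\epsilon_1e_1$. Then $J$ is parallel and skew-adjoint, $J^2=-\delta\,\id$, and every operator $A$ satisfies
\begin{equation}\label{eqn:trace}
\tr(JA)=-\delta\bigl(\langle Ae_1,e_2\rangle-\langle Ae_2,e_1\rangle\bigr).
\end{equation}
In particular, $A$ is self-adjoint if and only if $\tr(JA)=0$.

\subsection{The fundamental data}\label{sec:data}
Let $T_1,T_2,T_3$ be vector fields on $\Sigma$ such that
\begin{equation}\label{eqn:algebraic}
\sum\epsilon_\alpha\langle T_\alpha,X\rangle\langle T_\alpha,Y\rangle=\langle X,Y\rangle\qquad\text{for all tangent }X,Y.
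\end{equation}
No immersion is assumed to exist. We define the \emph{angle functions} $\nu_\alpha=\epsilon_\alpha\langle JT_\beta,T_\gamma\rangle$, and
\[\eta^\alpha=\epsilon_\alpha\langle T_\alpha,\cdot\,\rangle,\qquad\eta=\sum\eta^\alpha E_\alpha,\qquad N=\sum\epsilon_\alpha\nu_\alpha E_\alpha.\]
Condition~\eqref{eqn:algebraic} says that $\eta:T_p\Sigma\to\g$ preserves the metric. The definition of $\nu_\alpha$ says that
\begin{equation}\label{eqn:wedge}
(\eta^\beta\wedge\eta^\gamma)(e_1,e_2)=\epsilon_3\nu_\alpha,
\end{equation}
that is, $\eta(e_1)\times\eta(e_2)=\epsilon_3N$. Hence $\{\eta(e_1),\eta(e_2),N\}$ is a positive orthonormal basis of $\g$ with signs $\epsilon_1,\epsilon_2,\epsilon_3$. We identify $T_p\Sigma$ with $N(p)^\perp\subset\g$ through $\eta$, and denote by $\top$ the orthogonal projection onto this plane. Then $JX=N\times X$ and $T_\alpha=E_\alpha^\top=E_\alpha-\epsilon_3\nu_\alpha N$, whence
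\begin{equation}\label{eqn:relations}
\sum\epsilon_\alpha\nu_\alpha^2=\epsilon_3,\qquad\sum\epsilon_\alpha\nu_\alpha T_\alpha=0,\qquad JT_\alpha=N\times E_\alpha.
\end{equation}

The \emph{compatibility equations} of~\cite{CMS} for a field of operators $S$ are
\begin{equation}\label{eqn:comp}
\nabla_XT_\alpha=\epsilon_3\nu_\alpha SX+\epsilon_\beta\epsilon_\gamma\bigl(\mu_\gamma\langle X,T_\gamma\rangle T_\beta-\mu_\beta\langle X,T_\beta\rangle T_\gamma\bigr),\qquad\alpha\in\{1,2,3\}.
\end{equation}
The last summand equals $(DX\times E_\alpha)^\top$.

\subsection{The immersion and its shape operator}

\begin{theorem}\label{thm:fundamental}
Let $G$ be a unimodular metric Lie group of diagonalizable type, and let $\Sigma$ be a simply connected surface as above with vector fields $T_1,T_2,T_3$ satisfying~\eqref{eqn:algebraic}.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2em]
\item If~\eqref{eqn:comp} holds for some field of self-adjoint operators $S$, then there is an isometric immersion $\phi:\Sigma\to G$, unique up to left-translations, for which $T_\alpha$ is the tangent projection of $E_\alpha$ for every $\alpha$. It has unit normal $N$ and shape operator $S$.
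\item The only field of operators that can satisfy~\eqref{eqn:comp} is
\begin{equation}\label{eqn:S}
SX=\sum\epsilon_\alpha\bigl(\mu_\alpha\langle T_\alpha,X\rangle JT_\alpha-\langle\nabla\nu_\alpha,X\rangle T_\alpha\bigr).
\end{equation}
Whether or not it satisfies~\eqref{eqn:comp}, this field is self-adjoint if and only if
\[\sum\bigl(\epsilon_\alpha\langle\nabla\nu_\alpha,JT_\alpha\rangle+\epsilon_1\epsilon_2\epsilon_3c_\alpha\nu_\alpha^2\bigr)=0.\]
\end{enumerate}
\end{theorem}

\begin{proof}
An isometric immersion $\phi$ has tangent projections $T_\alpha$ if and only if $\langle\df\phi(X),E_\alpha\rangle=\langle X,T_\alpha\rangle$ for all $X$ and $\alpha$, that is, $\df\phi=\eta$. Any map with $\df\phi=\eta$ is an isometric immersion by~\eqref{eqn:algebraic}, and has unit normal $N$. Now substitute~\eqref{eqn:comp} into the exterior derivative of $\eta^\alpha$. The terms in $S$ cancel because $S$ is self-adjoint, and by~\eqref{eqn:mu} we are left with
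\begin{equation}\label{eqn:key}
\begin{aligned}
\df\eta^\alpha(X,Y)&=\epsilon_\alpha\bigl(\langle\nabla_XT_\alpha,Y\rangle-\langle\nabla_YT_\alpha,X\rangle\bigr)\\
&=-\epsilon_\alpha(\mu_\beta+\mu_\gamma)(\eta^\beta\wedge\eta^\gamma)(X,Y)=-c_\alpha(\eta^\beta\wedge\eta^\gamma)(X,Y).
\end{aligned}
\end{equation}
Lemma~\ref{lem:cartan} gives the existence and uniqueness of $\phi$.

Next, let $S$ be any solution of~\eqref{eqn:comp}. As in~\cite{CMS}, we differentiate $\sum\epsilon_\alpha\nu_\alpha T_\alpha=0$, which gives
\[0=\sum\epsilon_\alpha X(\nu_\alpha)T_\alpha+SX+DX\times N.\]
This is~\eqref{eqn:S}, since $N\times DX=\sum\epsilon_\alpha\mu_\alpha\langle T_\alpha,X\rangle JT_\alpha$. The sum in the display is $\df N(X)$, which is tangent because $N$ is unitary. So $SX=-\df N(X)-DX\times N$, and this is $-\overline\nabla_XN$ when $\phi$ exists.

Finally, let $S$ be defined by~\eqref{eqn:S}. The operator $X\mapsto\langle U,X\rangle V$ has trace $\langle U,V\rangle$, so
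\[-\tr(JS)=\sum\epsilon_\alpha\langle\nabla\nu_\alpha,JT_\alpha\rangle+\delta\sum\mu_\alpha\epsilon_\alpha\langle T_\alpha,T_\alpha\rangle.\]
Here $\epsilon_\alpha\langle T_\alpha,T_\alpha\rangle=1-\epsilon_3\epsilon_\alpha\nu_\alpha^2=\epsilon_3(\epsilon_\beta\nu_\beta^2+\epsilon_\gamma\nu_\gamma^2)$ by~\eqref{eqn:relations}. Collecting the coefficient of each $\nu_\alpha^2$ with~\eqref{eqn:mu}, we get
\begin{equation}\label{eqn:trJS}
-\tr(JS)=\sum\bigl(\epsilon_\alpha\langle\nabla\nu_\alpha,JT_\alpha\rangle+\delta\epsilon_3c_\alpha\nu_\alpha^2\bigr),
\end{equation}
and the last assertion follows from~\eqref{eqn:trace}.
\end{proof}

Only the skew-symmetric part of~\eqref{eqn:comp} was used to construct $\phi$, so the hypothesis can be weakened.

\begin{corollary}\label{coro:div}
In the setting of Theorem~\ref{thm:fundamental}, the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.5em]
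\item The $T_\alpha$ are the tangent projections of an isometric immersion $\Sigma\to G$.
\item Equations~\eqref{eqn:comp} hold for some field of self-adjoint operators.
\item $\dv(JT_\alpha)=\epsilon_1\epsilon_2\epsilon_3\,\epsilon_\alpha c_\alpha\nu_\alpha$ for all $\alpha\in\{1,2,3\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorem, (ii) implies (i). Given (i), the tangent part of the identity $\overline\nabla_X(T_\alpha+\epsilon_3\nu_\alpha N)=DX\times E_\alpha$ is~\eqref{eqn:comp} for the shape operator, so (ii) holds. Equation~\eqref{eqn:trace} with $A=\nabla T_\alpha$ gives $\dv(JT_\alpha)=-\delta\epsilon_\alpha\,\df\eta^\alpha(e_1,e_2)$. By~\eqref{eqn:wedge}, item (iii) is then the same as~\eqref{eqn:MC}, which is equivalent to (i) by Lemma~\ref{lem:cartan}.
\end{proof}

In the Riemannian case, the necessity of (iii) is~\cite[Lem.~5.4(b)]{CMS}.

\section{Prescribing the left-invariant Gauss map}\label{sec:angles}

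We keep $G$ and the simply connected surface $\Sigma$, but now prescribe only functions $\nu_1,\nu_2,\nu_3$ with $\sum\epsilon_\alpha\nu_\alpha^2=\epsilon_3$. Put $N=\sum\epsilon_\alpha\nu_\alpha E_\alpha$ and $\zeta=\sum c_\alpha\nu_\alpha^2$, and write $J$ also for the operator $N\times\cdot$ on the plane bundle $N^\perp$. Call $\eta:T\Sigma\to N^\perp$ \emph{admissible} if it preserves the metric and commutes with $J$. The admissible forms are precisely the forms of Section~\ref{sec:data} with the given angle functions. Each has its own fields $T_\alpha$ and its own operator $S$, defined by~\eqref{eqn:S}. The mean curvature of an immersion is $H=\frac12\epsilon_3\tr S$.

The vector fields
\[X_\alpha=J\nabla\nu_\alpha+\epsilon_\beta\epsilon_\gamma(\nu_\gamma\nabla\nu_\beta-\nu_\beta\nabla\nu_\gamma)\]
introduced in~\cite{CMS} are the components of a single form with values in $N^\perp$, namely
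\[\xi=\sum\epsilon_\alpha\langle X_\alpha,\cdot\,\rangle E_\alpha=-(\df N\circ J+J\circ\df N).\]
This form commutes with $J$. Thus $\xi^*\xi$ is self-adjoint and commutes with $J$, so it equals $\psi\,\id$ for a function $\psi$. Taking traces gives $\psi=\frac12\sum\epsilon_\alpha\langle X_\alpha,X_\alpha\rangle$, which is the function so named in~\cite[Lem.~3.8]{CMS}.

\begin{lemma}\label{lem:xi}
Every admissible $\eta$ satisfies $\xi=\eta\circ\bigl((\delta\epsilon_3\zeta+\tr(JS))\,\id+\tr(S)J\bigr)$.
\end{lemma}

\begin{proof}
We have $\df N=\eta\circ A$, where $AX=\sum\epsilon_\alpha X(\nu_\alpha)T_\alpha$. By~\eqref{eqn:S} and~\eqref{eqn:trJS},
\begin{equation}\label{eqn:A}
\tr A=-\tr S,\qquad\tr(JA)=-\tr(JS)-\delta\epsilon_3\zeta.
\end{equation}
Since $\tr J=0$, polarizing the Cayley--Hamilton identity in dimension $2$ gives $AJ+JA=\tr(JA)\,\id+\tr(A)J$. Now use $\xi=-\eta\circ(AJ+JA)$.
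\end{proof}

\begin{theorem}\label{thm:angles}
Assume that $\psi$ has no zeros.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2em]
\item An isometric immersion $\Sigma\to G$ with angle functions $\nu_\alpha$ is determined up to left-translations by its mean curvature $H$, and it satisfies
\begin{equation}\label{eqn:T}
\psi=\zeta^2+4\delta H^2,\qquad T_\alpha=\frac{\epsilon_3}{\psi}(\delta\zeta X_\alpha+2HJX_\alpha).
\end{equation}
\item Let $H$ be a smooth solution of the first equation in~\eqref{eqn:T}, and define $T_\alpha$ by the second and $S$ by~\eqref{eqn:S}. An isometric immersion with angle functions $\nu_\alpha$ and mean curvature $H$ exists if and only if~\eqref{eqn:comp} holds.
\item For any two immersions as in \emph{(a)} there is $\theta\in\mathcal C^\infty(\Sigma)$ such that, for all $\alpha$,
\[\widetilde T_\alpha=\begin{cases}\cos(\theta)T_\alpha+\sin(\theta)JT_\alpha&\text{if }\delta=1,\\ \pm\bigl(\cosh(\theta)T_\alpha+\sinh(\theta)JT_\alpha\bigr)&\text{if }\delta=-1.\end{cases}\]
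\item If a nowhere vanishing $H$ comes from such an immersion, then so does $-H$ if and only if
\begin{equation}\label{eqn:companion}
\zeta\,\nabla\log|H|=\nabla\zeta+\delta\sum\epsilon_\alpha\mu_\alpha\nu_\alpha JX_\alpha.
\end{equation}
In that case $\widetilde T_\alpha=\psi^{-1}(\delta\zeta\,\id-2HJ)^2\,T_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a function $H$, let $z=\epsilon_3(\delta\zeta\,\id+2HJ)$. Its adjoint is $\bar z=\epsilon_3(\delta\zeta\,\id-2HJ)$, and $z\bar z=(\zeta^2+4\delta H^2)\,\id$. By Lemma~\ref{lem:xi}, the operator $S$ of an admissible $\eta$ is self-adjoint with trace $2\epsilon_3H$ if and only if $\xi=\eta\circ z$, that is, $X_\alpha=\bar zT_\alpha$. This implies~\eqref{eqn:T}. Conversely, if $\psi=\zeta^2+4\delta H^2$, then $\eta=\xi\circ z^{-1}$ is admissible, so its operator $S$ is self-adjoint with trace $2\epsilon_3H$. Items (a) and (b) now follow from Theorem~\ref{thm:fundamental} and Corollary~\ref{coro:div}. For two immersions, $\widetilde T_\alpha=\widetilde zz^{-1}T_\alpha$, where $\widetilde zz^{-1}=a\,\id+bJ$ with $a^2+\delta b^2=1$. As $\Sigma$ is simply connected, this gives (c). Taking $\widetilde z=\bar z$ gives the last formula in (d).

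It remains to prove the criterion in (d). The admissible form for $-H$ is $\widetilde\eta=R\eta$, with $R=z\bar z^{-1}$ acting on $N^\perp$. By~\eqref{eqn:wedge} and Lemma~\ref{lem:cartan}, it comes from an immersion if and only if $\df\widetilde\eta=\df\eta$. We evaluate all $2$-forms on $(e_1,e_2)$. Differentiating $\langle\eta,N\rangle=0$ and using~\eqref{eqn:trace} and~\eqref{eqn:A} gives $\langle\df\eta,N\rangle=\delta\tr(JA)=-\epsilon_3\zeta$. This only uses that $S$ is self-adjoint, so it also holds for $\widetilde\eta$, and the normal components agree.

As for the tangent components, $J=N\times\cdot$ behaves as a constant, because $\df N(X)\times v$ is normal for all $v\in N^\perp$. Hence $(\df\widetilde\eta)^\top=\df R\wedge\eta+R(\df\eta)^\top$, where $\df R$ differentiates only the coefficients of $\id$ and $J$. The condition becomes
\begin{equation}\label{eqn:tangent}
\df R\wedge\eta=(\id-R)(\df\eta)^\top.
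\end{equation}
From the definition of $R$,
\[\df R=4\delta(\zeta\,\df H-H\,\df\zeta)\,\bar z^{-2}J,\qquad\id-R=-4\epsilon_3H\bar z^{-1}J.\]
Identifying $T\Sigma$ with $N^\perp$ through $\eta$, we have $\df f\wedge\eta=\delta J\nabla f$ for any function $f$. Moreover, \eqref{eqn:MC}, \eqref{eqn:wedge}, \eqref{eqn:relations} and $c_\alpha=\epsilon_\alpha(\mu_1+\mu_2+\mu_3-\mu_\alpha)$ give
\[(\df\eta)^\top=-\epsilon_3\sum c_\alpha\nu_\alpha T_\alpha=\epsilon_3\sum\epsilon_\alpha\mu_\alpha\nu_\alpha T_\alpha.\]
So~\eqref{eqn:tangent} reads $\delta\bar z^{-2}(\zeta\nabla H-H\nabla\zeta)=H\bar z^{-1}\sum\epsilon_\alpha\mu_\alpha\nu_\alpha JT_\alpha$. Multiplying by $\delta\bar z^2/H$ and using $\bar zT_\alpha=X_\alpha$ yields~\eqref{eqn:companion}.
\end{proof}

\begin{remark}
If $\delta=1$, the angle in item (d) satisfies $\tan(\theta/2)=-2H/\zeta$, and Theorem~\ref{thm:angles} is~\cite[Thm.~3.9]{CMS}. If $\delta=-1$, our statement differs from the one printed there in three signs. Equation~\eqref{eqn:companion} carries the factor $\delta$. The angle in (d) satisfies $\tanh(\theta/2)=2H/\zeta$ when $\psi>0$. Lastly, the minus sign in (c) does occur, for instance for timelike immersions $\phi$ and $-\phi$ into Minkowski space with $H\neq0$.
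\end{remark}

\begin{thebibliography}{99}

\bibitem{BRZ} P. Bayard, J. Roth, B. Zavala Jim\'enez. Spinorial representation of submanifolds in metric Lie groups. \emph{J. Geom. Phys.} \textbf{114} (2017), 348--374. arXiv:1609.06289.

\bibitem{CMS} I. Castro, J. M. Manzano, J. S. Santiago. Isometric immersions into three-dimensional unimodular metric Lie groups. arXiv:2507.16728.

\bibitem{Daniel07} B. Daniel. Isometric immersions into 3-dimensional homogeneous manifolds. \emph{Comment. Math. Helv.} \textbf{82} (2007), 87--131.

\bibitem{Daniel09} B. Daniel. Isometric immersions into $\mathbb{S}^n\times\mathbb{R}$ and $\mathbb{H}^n\times\mathbb{R}$ and applications to minimal surfaces. \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6255--6282.

\bibitem{GM} J. A. G\'alvez, P. Mira. A Hopf theorem for non-constant mean curvature and a conjecture of A. D. Alexandrov. \emph{Math. Ann.} \textbf{366} (2016), 909--928. arXiv:1504.07419.

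\bibitem{Griffiths} P. Griffiths. On Cartan's method of Lie groups and moving frames as applied to uniqueness and existence questions in differential geometry. \emph{Duke Math. J.} \textbf{41} (1974), 775--814.

\bibitem{LM} J. H. de Lira, M. Melo. Existence of isometric immersions into nilpotent Lie groups. arXiv:0810.3307.

\bibitem{MMPR} W. H. Meeks III, P. Mira, J. P\'erez, A. Ros. Constant mean curvature spheres in homogeneous three-spheres. \emph{J. Differential Geom.} \textbf{120} (2022), 307--343. arXiv:1308.2612.

\bibitem{Milnor} J. Milnor. Curvatures of left invariant metrics on Lie groups. \emph{Adv. Math.} \textbf{21} (1976), 293--329.

\bibitem{PT} P. Piccione, D. V. Tausk. An existence theorem for $G$-structure preserving affine immersions. \emph{Indiana Univ. Math. J.} \textbf{57} (2008), 1431--1465. arXiv:math/0610703.

\bibitem{Sharpe} R. W. Sharpe. \emph{Differential geometry: Cartan's generalization of Klein's Erlangen program}. Graduate Texts in Mathematics 166, Springer, 1997.

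\bibitem{Warner} F. W. Warner. \emph{Foundations of differentiable manifolds and Lie groups}. Graduate Texts in Mathematics 94, Springer, 1983.

\end{thebibliography}

\end{document}
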